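\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propose}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}

\title{The dimension of the Hermitian-lifted codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian curve, lifted code, locally recoverable code, Frobenius powers}

\begin{document}

\begin{abstract}
We determine the dimension of the Hermitian-lifted code of length $q^3$, for
every power $q$ of every prime $p$. This settles a problem left open by
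L\'opez, Malmskog, Matthews, Pi\~nero-Gonz\'alez and Wootters. The rate of the
code is always greater than $1/(2p+1)$ and tends to this number as
$q\to\infty$. We also show that the minimum distance is at least $(q^3-q)/2$,
which is asymptotically sharp for $p=2$, and we find the limiting rate when any
fixed number of parity checks is imposed on each line.

The proof degenerates the code to a subspace of a polynomial ring modulo a
Frobenius power, where the parity checks can be solved one $p$-adic digit at a
time.
\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^t$ be a power of a prime $p$ and let
$$X=\{(x,w)\in \F_{q^2}^2\mid w^q+w=x^{q+1}\}$$
be the set of the $q^3$ affine rational points of the Hermitian curve. A line
meets $X$ in $1$, $q$ or $q+1$ points. In [LMMPW], L\'opez, Malmskog, Matthews,
Pi\~nero-Gonz\'alez and Wootters introduced the {\em Hermitian-lifted code}
$\sC(q)$. It is the space of all functions $f:X\to\F_{q^2}$ such that, for every
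line $L$, the restriction of $f$ to $L\cap X$ is given by a polynomial of degree
$\leq q-1$ on $L$. This adapts to a curve the lifting construction of
Guo-Kopparty-Sudan ([GKS]).

By construction each symbol of a codeword can be recovered from any one of
$q^2-1$ disjoint sets of $q$ other symbols. The code has length $q^3$ and is
defined by $q^4-q^3$ parity checks, so counting equations says nothing about its
size. Nevertheless it was proved in [LMMPW] that for $p=2$ the rate
$\dim\sC(q)/q^3$ is at least $0.007$. The following was left open.

\vspace{5pt}

\noindent{\bf Problem}.\quad{\em Determine the dimension of $\sC(q)$, or at
least the limit of its rate as $t\to\infty$.}

\vspace{5pt}

For $p=2$ the lower bound was improved by Allen, Pab\'on-Cancel,
Pi\~nero-Gonz\'alez and Polanco in [APPP]. For odd $p$, Malmskog-Nevo in [MN]
gave a lower bound for the rate which is of the order $p^{-8}$. Lifts with
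respect to other curves were studied by Matthews-Morrison-Murphy in [MMM].

The above bounds are obtained by counting monomials which belong to $\sC(q)$.
However, unlike a lifted Reed-Solomon code, $\sC(q)$ is in general not spanned
by monomials. To our knowledge the limit of the rate was not known for any $p$.

In this paper we solve the problem for all $q$.

\vspace{5pt}

\noindent{\bf Theorem}~(A)~~(Theorem~\ref{tA}).\quad{\em Let $q=p^t$ and let
$\kappa=p(p+1)/2$. Then
$$\dim\sC(q)=\frac{q^3-\kappa^t}{2p+1}+\frac{p\kappa^t+2}{p+2}.$$
In particular the rate of $\sC(q)$ is greater than $1/(2p+1)$ and tends to
$1/(2p+1)$ as $t\to\infty$.}

\vspace{5pt}

Thus the limiting rate is $1/5$ in characteristic $2$ and $1/7$ in
characteristic $3$.

More generally, for $1\leq s\leq q$, let $\sC_s(q)$ be the code defined in the
same way by polynomials of degree $\leq q-s$. Then $\sC_1(q)=\sC(q)$, and in
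$\sC_s(q)$ any $s$ erasures on a line with $q+1$ points can be repaired within
that line.

\vspace{5pt}

\noindent{\bf Theorem}~(B)~~(Theorem~\ref{tB}).\quad{\em Fix $p$ and $s\geq 1$,
and let $P$ be the least of the numbers $1,p,p^2,\ldots$ with $P\geq s$. Then
$$\lim_{t\to\infty}\frac{\dim\sC_s(q)}{q^3}=\frac{1}{(2p+1)P^3}
\left(P^2+p(P-s)(P-s+1)-\frac{ps(s-1)}{p^2+p+1}\right).$$}

\vspace{5pt}

The disjoint recovery sets show that the minimum distance of $\sC(q)$ is at
least $q^2$; see [LMMPW] and [APPP] for earlier work on the distance. The proof
of Theorem~(A) produces a basis of the code, from which we deduce the following.

\vspace{5pt}

\noindent{\bf Theorem}~(C)~~(Theorem~\ref{tC}).\quad{\em The minimum distance
$d$ of $\sC(q)$ satisfies
$$\tfrac12(q^3-q)\leq d\leq \left(1-\tfrac1p\right)q^3+q^2.$$
Moreover $\sC(q)$ has a subcode of codimension at most $\kappa^t<q^2$ whose
minimum distance is greater than $(1-1/p)q^3$.}

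\vspace{5pt}

In particular, for $p=2$, the relative distance of $\sC(q)$ tends to $1/2$.

\vspace{5pt}

We now describe the method. We regard $y=x^q$ as a third variable, and filter
the functions on $X$ so that the associated graded ring is
$\F_{q^2}[x,y,w]/(x^q,y^q,w^q)$. In Section~3 we write the parity checks in
terms of Hasse derivatives. It turns out that the space of leading forms of the
codewords is spanned by monomials, although the code itself need not be.

To decide whether $x^ay^bw^c$ is the leading form of a word of $\sC(q)$, we read
the $p$-adic digits $a_j$, $c_j$ of $a$ and $c$, starting from the lowest. As
long as $a_j+c_j\geq p-1$, which holds for $\kappa$ pairs of digits, the parity
checks force one more digit of $b$ to vanish (Section~5). After the first $j$
with $a_j+c_j\leq p-2$ there is no further condition, and a codeword is obtained
as the product of a polynomial of small degree and a $p^{j+1}$-th power
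(Section~4). The resulting geometric series gives the first term in Theorem~(A).

There remain $\kappa^t$ monomials for which this process never stops. In
Section~6 we show that some of them can be completed to codewords by an
integration in characteristic $0$, and that the others cannot be completed at
all. This gives the second term.

The theorems are proved in Section~7, and in Section~8 we write down the basis
for $q=4$. For odd $p$ we have not determined the limit of the relative
distance.

\vspace{5pt}

\noindent{\bf Question}:\quad{\em Let $p$ be odd. Does the relative distance of
$\sC(p^t)$ tend to $1-1/p$?}

\begin{notations}
Throughout the paper $q=p^t$ with $t\geq1$, $\F=\F_{q^2}$, $\kappa=p(p+1)/2$ and
$1\leq s\leq q$. We write $\sC_s$ for $\sC_s(q)$. The number $1$ counts as a
power of $p$. For a power $P$ of $p$, $\res{a}{P}$ is the least nonnegative
residue of $a$ modulo $P$. The $p$-adic valuation is denoted by $v$, with
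$v(0)=\infty$.
\end{notations}

\section{Preliminaries}

We use Lucas' theorem without further mention: $\binom{a}{i}\equiv
\prod_j\binom{a_j}{i_j}\pmod p$, where $a_j$ and $i_j$ are the $p$-adic digits
of $a$ and $i$. As in [GKS] we write $i\leq_p a$ if $i_j\leq a_j$ for all $j$,
that is, if $\binom{a}{i}\not\equiv0\pmod p$.

\begin{notations}\label{nS}
Let $S=\F[x,y,w]$ be graded by $\deg x=\deg y=1$ and $\deg w=2$. We put
$$z=xy-w\quad\mbox{and}\quad {\bar S}=S/(x^q,y^q,w^q).$$
When we speak of the degree {\em in} some of the variables, we mean the ordinary
total degree in those variables. A polynomial is {\em reduced} if each variable
occurs in it with exponents less than $q$. By a monomial of ${\bar S}$ we mean a
reduced monomial.

An element of $S$ is evaluated at $(x,w)\in X$ by putting $y=x^q$. Then, as
functions on $X$,
\begin{equation}\label{rel}
x^q=y,\qquad y^q=x,\qquad w^q=xy-w=z.
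\end{equation}
\end{notations}

Each relation in (\ref{rel}) replaces a $q$-th power by terms of lower degree.
Hence the $q^3$ reduced monomials span the space of functions on $X$, and so
form a basis of it.

\begin{defn}
The {\em leading form} of a nonzero function on $X$ is the homogeneous component
of highest degree of its reduced polynomial, regarded as an element of
${\bar S}$. We denote by $\gr\sC_s\subseteq{\bar S}$ the span of the leading
forms of the nonzero elements of $\sC_s$.
\end{defn}

Then $\dim\gr\sC_s=\dim\sC_s$, and every nonzero homogeneous element of
$\gr\sC_s$ is the leading form of a codeword. If $f\in S$ is homogeneous and has
nonzero image in ${\bar S}$, then this image is the leading form of the function
defined by $f$.

\begin{notations}\label{nD}
We denote the Hasse derivatives of $S$ by $\partial_x^{(i)}$, $\partial_y^{(i)}$
and $\partial_w^{(i)}$. We define $D^{(i)}$ by
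$$f(x+u,y,w+yu)=\sum_{i\geq0}u^iD^{(i)}f,\quad\mbox{so that}\quad
D^{(i)}=\sum_{l=0}^i y^l\,\partial_w^{(l)}\partial_x^{(i-l)},$$
and we put $D^{(i)}=0$ for $i<0$.
\end{notations}

These operators are defined over the integers. We have
$D^{(i)}D^{(j)}=\binom{i+j}{i}D^{(i+j)}$, and $\partial_x^{(l)}$,
$\partial_w^{(l)}$ commute with all $D^{(i)}$ and $\partial_y^{(j)}$. Both
$D^{(i)}$ and $\partial_y^{(i)}$ lower the degree by $i$. For $i<q$ all these
operators are linear over $q$-th powers, hence they act on ${\bar S}$.

The next lemma expresses a well known property of the Steinberg module of
${\rm SL}_3$ (see [J], II.3.18). We include a direct proof.

\begin{lemma}\label{st}
For a power $r$ of $p$, let $W_r\subset S$ be the graded subspace spanned by the
products $g_1(x,w)g_2(y,z)$, where $g_1$ and $g_2$ are polynomials of total
degree $\leq r-1$. Then the map $W_r\to S/(x^r,y^r,w^r)$ is surjective.
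\end{lemma}

\begin{proof}
Consider the three substitutions which send $(x,y,w)$ to
$$(x+\lambda,y,w),\qquad (x,y,w+\lambda),\qquad (x,y+\lambda,w+\lambda x).$$
They send $z$ to $z+\lambda y$, $z-\lambda$ and $z$ respectively. Therefore
$W_r$ is stable under the operators obtained by making one of these
substitutions and taking the coefficient of $\lambda^i$. For $i<r$ the ideal
$(x^r,y^r,w^r)$ is also stable, and hence so is the image $M$ of $W_r$.

Now $M$ contains $(wz)^{r-1}\equiv(xyw)^{r-1}$. By the first two substitutions
it contains $x^ay^{r-1}w^c$ for all $a,c<r$. We apply the third substitution to
this monomial. The coefficient of $\lambda^i$ is
$\binom{r-1}{i}x^ay^{r-1-i}w^c$ plus terms with a larger exponent of $y$. By
induction on $i$, the space $M$ contains every monomial.
\end{proof}

\section{Formula for the parity checks}

A vertical line has $q$ points on $X$. For $s=1$ it imposes no condition. For
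$s\geq2$ we likewise impose no condition on the vertical lines, that is, in the
definition of $\sC_s$ we use only the lines with $q+1$ points on $X$.

Every other line can be written, for a unique $(\alpha,\beta)\in\F^2$, as
$$L_{\alpha,\beta}=\{(\alpha+u,\ \beta+\alpha^qu)\mid u\in\F\}.$$
The point with parameter $u$ lies in $X$ if and only if
$$u^{q+1}=\gamma,\quad\mbox{where}\quad
\gamma=\beta^q+\beta-\alpha^{q+1}\in\F_q.$$
If $\gamma=0$ there is only one such point. If $\gamma\neq0$ there are $q+1$,
and we call $L_{\alpha,\beta}$ a {\em secant}. At the points of $X$ on a secant
we have
\begin{equation}\label{sec}
x=\alpha+u,\quad w=\beta+\alpha^qu,\quad
y=\alpha^q+\gamma u^{-1},\quad z=\beta^q+\alpha\gamma u^{-1}.
\end{equation}
The powers $u^{-s},\ldots,u^{q-s}$ form a basis of the functions on these
points. A function on $X$ belongs to $\sC_s$ if and only if, on every secant,
its coefficients of $u^{-1},\ldots,u^{-s}$ in this basis vanish.

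\begin{notations}\label{nR}
We now regard $\gamma$ also as a variable of degree $2$. An element of
$S[\gamma]$ defines a function of $(\alpha,\beta)\in\F^2$ by the evaluation
$(x,y,w,\gamma)=(\alpha,\alpha^q,\beta,\beta^q+\beta-\alpha^{q+1})$. As functions
on $\F^2$,
\begin{equation}\label{rel2}
x^q=y,\qquad y^q=x,\qquad w^q=\gamma+xy-w,\qquad\gamma^q=\gamma.
\end{equation}
As before, the $q^4$ reduced monomials of $S[\gamma]$ form a basis of the
functions on $\F^2$. Note that each relation in (\ref{rel2}) lowers the degree
by a positive multiple of $q-1$.

For a reduced $f\in S$ and $1\leq k\leq q$ we put
\begin{equation}\label{R}
R_k(f)=\sum_{m\geq0}\sum_{j=0}^{q-1}\gamma^{j+m}
D^{(j-k+m(q+1))}\partial_y^{(j)}f\ \in S[\gamma].
\end{equation}
If $f$ is homogeneous of degree $n$, then the terms with index $m$ are
homogeneous of degree $n+k-m(q-1)$.
\end{notations}

\begin{lemma}\label{check}
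A reduced polynomial $f$ defines an element of $\sC_s$ if and only if
$R_1(f),\ldots,R_s(f)$ vanish as functions on $\F^2$.
\end{lemma}

\begin{proof}
By (\ref{sec}), the restriction of $f$ to a secant is
$$f(\alpha+u,\ \alpha^q+\gamma u^{-1},\ \beta+\alpha^qu)=
\sum_{i,j}\gamma^ju^{i-j}\bigl(D^{(i)}\partial_y^{(j)}f\bigr)
(\alpha,\alpha^q,\beta).$$
Here $i-j\geq-(q-1)$, so the terms which contribute to $u^{-k}$ are those with
$i-j=-k+m(q+1)$ and $m\geq0$. Since $u^{q+1}=\gamma$, the coefficient of
$u^{-k}$ is the value of $R_k(f)$ at $(\alpha,\beta)$. Finally $R_k(f)$ is
divisible by $\gamma$, because for $m=0$ only the terms with $j\geq k$ occur. So
it also vanishes at those $(\alpha,\beta)$ which do not give a secant.
\end{proof}

\begin{cor}\label{lead}
Every element of $\gr\sC_s$ is annihilated in ${\bar S}$ by the operators
$$D^{(j-k)}\partial_y^{(j)},\quad\mbox{where}\quad 1\leq k\leq s
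\quad\mbox{and}\quad k\leq j\leq q-1.$$
\end{cor}

\begin{proof}
Let $f$ be the reduced polynomial of a codeword, with leading form $f_0$ of
degree $n$. By Lemma~\ref{check}, the reduced form of $R_k(f)$ is zero. Its
component of degree $n+k$ is
$\sum_{j<q}\gamma^jD^{(j-k)}\partial_y^{(j)}f_0$, where the coefficients are
computed in ${\bar S}$.
\end{proof}

\section{Codewords from Frobenius powers}

\begin{defn}\label{good}
A monomial $x^ay^bw^c$ of ${\bar S}$ is {\em $s$-regular} if there is a power
$P\leq q$ of $p$ such that
$$P\mid b\quad\mbox{and}\quad \res{a}{P}+\res{c}{P}\leq P-1-s.$$
We denote the number of $s$-regular monomials by $N_s(q)$.

Let $\sD_s$ be the space of functions on $X$ spanned by the products
\begin{equation}\label{prod}
g(x,w)\,h^P,
\end{equation}
where $P\leq q$ is a power of $p$, the polynomial $g$ has degree $\leq P-1-s$ in
$x,w$, and $h\in W_{q/P}$.
\end{defn}

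\begin{propose}\label{lift}
We have $\sD_s\subseteq\sC_s$, and every $s$-regular monomial is the leading
form of an element of $\sD_s$.
\end{propose}

\begin{proof}
Let $r=q/P$. By (\ref{sec}), the restriction of (\ref{prod}) to a secant is a
linear combination of the powers
$$u^{e+Pe'},\quad\mbox{where}\quad 0\leq e\leq P-1-s\quad\mbox{and}\quad
|e'|\leq r-1.$$
If $e'\geq0$ then the exponent lies in $[0,q-1-s]$. If $e'<0$ then it lies in
$[P-q,-1-s]$, and the relation $u^{q+1}=\gamma$ replaces it by an exponent in
$[P+1,q-s]$. Hence $\sD_s\subseteq\sC_s$.

Now let $x^ay^bw^c$ be $s$-regular, with $P$ as in Definition~\ref{good}. It can
be written as $g\mu^P$, where $g=x^{\res{a}{P}}w^{\res{c}{P}}$ and $\mu$ is a
monomial whose exponents are less than $r$. By Lemma~\ref{st} there is a
homogeneous $h\in W_r$ with $h\equiv\mu$ modulo $(x^r,y^r,w^r)$. Then $gh^P$ is
homogeneous and its image in ${\bar S}$ is $x^ay^bw^c$.
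\end{proof}

Next we count the regular monomials. Recursions on digits of a similar kind were
used for lifted Reed-Solomon codes in [HPPV].

\begin{notations}\label{nn}
A pair $(a,c)$ of nonnegative integers {\em survives up to} $P$ if
$$\res{a}{P'}+\res{c}{P'}\geq P'-s\quad\mbox{for all powers $P'\leq P$ of $p$}.$$
Let $n_j$ be the number of pairs with $0\leq a,c<p^j$ which survive up to $p^j$.
In particular $n_0=1$.
\end{notations}

\begin{lemma}\label{count}
Let $P=p^{j_0}$ be the least power of $p$ with $P\geq s$. Then
\begin{enumerate}
\item $N_s(q)=\sum_{j=1}^t(p^2n_{j-1}-n_j)(q/p^j)^3$.
\item $n_j=p^{2j}$ for $j<j_0$, and $n_{j_0}=P^2-\binom{P-s+1}{2}$.
\item $n_{j+1}=\kappa n_j+(p-1)\binom{s}{2}$ for $j\geq j_0$.
\end{enumerate}
Moreover, if $s=1$, then $(a,c)$ survives up to $p^j$ if and only if
$a_i+c_i\geq p-1$ for all $i<j$.
\end{lemma}

\begin{proof}
The monomial $x^ay^bw^c$ is $s$-regular if and only if $(a,c)$ fails to survive
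up to some $p^j\leq q$, and $p^j\mid b$ for the least such $j$. For a given $j$
there are $(p^2n_{j-1}-n_j)(q/p^j)^2$ such pairs $(a,c)$ and $q/p^j$ values of
$b$. This proves~(1). The inequality in Notations~\ref{nn} is automatic for
$P'<s$, which gives~(2).

Let $r=p^j\geq s$ and let $(a,c)$ survive up to $r$. Put
$\tau=\res{a}{r}+\res{c}{r}$ and $\sigma=a_j+c_j$. Then $r-s\leq\tau\leq2r-2$,
and the pair survives up to $pr$ if and only if $\sigma r+\tau\geq pr-s$. This
always holds if $\sigma\geq p-1$, which is the case for $\kappa$ pairs of
digits. It never holds if $\sigma\leq p-3$.

For each of the $p-1$ pairs of digits with $\sigma=p-2$, the condition is
$\tau\geq2r-s$. With $a'=r-1-\res{a}{r}$ and $c'=r-1-\res{c}{r}$ this says that
$a'+c'\leq s-2$, which has $\binom{s}{2}$ solutions. Each of these does survive
up to $r$, because for $P'\leq r$
$$\res{a}{P'}+\res{c}{P'}=2P'-2-\res{a'}{P'}-\res{c'}{P'}\geq 2P'-s.$$
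This proves~(3). For $s=1$ there is no such solution, and the last assertion
follows by induction on $j$.
\end{proof}

\section{The leading forms of the codewords}

In this section we show that Proposition~\ref{lift} accounts for all of
$\gr\sC_s$, apart from monomials which do not involve $y$.

\begin{lemma}\label{digit}
If $(a,c)$ survives up to $P$, then there are $i\leq_p\res{a}{P}$ and
$l\leq_p\res{c}{P}$ such that $P-s\leq i+l\leq P-1$.
\end{lemma}

\begin{proof}
For $P=1$ we take $i=l=0$. Suppose that $(a,c)$ survives up to $pP$, where
$P=p^j$, and that $i$, $l$ have been found for $P$.

If $a_j+c_j\geq p-1$, we choose digits $i'\leq a_j$ and $l'\leq c_j$ with
$i'+l'=p-1$. Then $i+i'P$ and $l+l'P$ have the required property for $pP$.

If $a_j+c_j\leq p-2$, then
$$pP-s\leq\res{a}{pP}+\res{c}{pP}\leq(p-2)P+2(P-1)<pP,$$
and we take $\res{a}{pP}$ and $\res{c}{pP}$ themselves.
\end{proof}

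\begin{propose}\label{kernel}
Let $r\leq q$ be a power of $p$. Suppose that $f\in{\bar S}$ satisfies
$$D^{(P-k)}\partial_y^{(P)}f=0$$
for all powers $P<r$ of $p$ and all $1\leq k\leq\min\{s,P\}$. Then each monomial
$x^ay^bw^c$ which occurs in $f$ is either $s$-regular or has $r\mid b$.
\end{propose}

\begin{proof}
By Proposition~\ref{lift} and Corollary~\ref{lead}, the $s$-regular monomials
satisfy the same equations. So we may assume that none of them occurs in $f$. We
show by induction on the power $P\leq r$ that $P$ divides every exponent of $y$
in $f$. This is trivial for $P=1$. Assume that it holds for some $P<r$.

Let $\max\{0,P-s\}\leq m\leq P-1$. By hypothesis
$$\sum_{l=0}^m y^l\,\partial_w^{(l)}\partial_x^{(m-l)}\partial_y^{(P)}f=0.$$
The exponents of $y$ in $\partial_y^{(P)}f$ are multiples of $P$ less than $q$.
Hence in the $l$-th summand they are congruent to $l$ modulo $P$, and are still
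less than $q$. As $m<P$, it follows that
$$\partial_w^{(l)}\partial_x^{(m-l)}\partial_y^{(P)}f=0\quad\mbox{for each}\quad
0\leq l\leq m.$$
Such an operator sends distinct monomials to scalar multiples of distinct
monomials. Therefore every monomial $x^ay^bw^c$ of $f$ satisfies
$$\binom{c}{l}\binom{a}{m-l}\binom{b}{P}\equiv0\pmod p$$
for all these $m$ and $l$.

Since $P\mid b$ and the monomial is not $s$-regular, the pair $(a,c)$ survives
up to $P$. By Lemma~\ref{digit} we can choose $m$ and $l$ so that the first two
factors are nonzero modulo $p$. Hence $\binom{b}{P}\equiv0$, that is,
$pP\mid b$.
\end{proof}

\begin{cor}\label{bounds}
The space $\gr\sC_s$ contains the $s$-regular monomials, and is contained in the
span of these and the monomials $x^aw^c$. In particular
$$N_s(q)\leq\dim\sD_s\leq\dim\sC_s\leq N_s(q)+n_t\leq N_s(q)+q^2.$$
\end{cor}

\begin{proof}
We combine Proposition~\ref{lift}, Corollary~\ref{lead} and
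Proposition~\ref{kernel} with $r=q$. A monomial $x^aw^c$ fails to be $s$-regular
exactly when $(a,c)$ survives up to $q$.
\end{proof}

\section{The exceptional monomials}

Throughout this section $s=1$.

\begin{defn}\label{exc}
A monomial $x^aw^c$ of ${\bar S}$ is {\em exceptional} if $a_j+c_j\geq p-1$ for
all $0\leq j<t$. An exceptional monomial is {\em admissible} if
$v(a)\geq v(c+1)$.
\end{defn}

By Lemma~\ref{count}, the exceptional monomials are precisely the monomials
$x^aw^c$ which are not $1$-regular. We show that the admissible ones belong to
$\gr\sC_1$, and that no nonzero linear combination of the others does.

\begin{notations}
For $0\leq i\leq q-2$ let $\theta_i=D^{(i)}\partial_y^{(i+1)}$. A reduced
polynomial $f$ has degree at most $2q-2$ in $x,w$, so (\ref{R}) becomes
\begin{equation}\label{R1}
R_1(f)=\sum_{i=0}^{q-2}\gamma^{i+1}
\left(\theta_if+D^{(q+i)}\partial_y^{(i)}f\right).
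\end{equation}
In particular, if $f$ does not involve $y$, then $R_1(f)=\gamma D^{(q)}f$, and
this polynomial is reduced.
\end{notations}

\subsection{The admissible monomials}

For $f_0=x^aw^c$ we integrate $D^{(q)}f_0$ with respect to $y$ over $\Q$, and
put
\begin{equation}\label{Phi}
\Phi_{a,c}=\sum_{l=q-a}^{c}\frac{1}{l+1}\binom{c}{l}\binom{a}{q-l}\,
x^{a-q+l}y^{l+1}w^{c-l}\ \in\Q[x,y,w].
\end{equation}
The sum is empty if $a+c<q$.

\begin{propose}\label{adm}
Let $f_0=x^aw^c$ be admissible. Then the coefficients of $\Phi_{a,c}$ are
$p$-integral, and $f_0-\Phi_{a,c}$ defines an element of $\sC_1$ with leading
form $f_0$.
\end{propose}

\begin{proof}
Write $\Phi=\Phi_{a,c}$. For the integrality we need only consider the terms
with $p\mid l+1$. Let $e=\min\{v(c+1),v(l+1)\}$, so that $e\leq t$ and
$e\leq v(a)$. We have
$$\frac{1}{l+1}\binom{c}{l}=\frac{1}{c+1}\binom{c+1}{l+1}\quad\mbox{and}\quad
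\binom{a}{q-l}=\binom{a}{q-l-1}\frac{a-q+(l+1)}{q-l}.$$
The first number has valuation $\geq-e$. The second has valuation $\geq e$,
because $q-l\equiv1\pmod p$. So $\Phi$ is $p$-integral.

If $c=q-1$ then admissibility forces $a=0$, and $\Phi=0$. Hence $\Phi$ is always
reduced. It is homogeneous of degree $\deg f_0-(q-1)$, so the leading form of
$f_0-\Phi$ is $f_0$.

By construction $\theta_0\Phi=D^{(q)}f_0$. Since $f_0$ does not involve $y$,
comparing coefficients in $f_0(x+u,\,w+(y+\lambda)u)$ gives
$$\partial_y^{(i)}D^{(q)}f_0=\partial_w^{(i)}D^{(q-i)}f_0.$$
Therefore, over $\Q$,
$$\theta_i\Phi=\frac{1}{i+1}D^{(i)}\partial_y^{(i)}D^{(q)}f_0
=\frac{1}{i+1}\binom{q}{i}\partial_w^{(i)}D^{(q)}f_0
=\frac{1}{q+1}\binom{q+1}{i+1}\partial_w^{(i)}D^{(q)}f_0.$$
For $1\leq i\leq q-2$ this is zero modulo $p$. Finally $\Phi$ has degree
$a+c-q<q$ in $x,w$, so $D^{(q+i)}\partial_y^{(i)}\Phi=0$ for all $i\geq0$. Now
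(\ref{R1}) gives $R_1(\Phi)=\gamma D^{(q)}f_0=R_1(f_0)$ in $S[\gamma]$, and we
apply Lemma~\ref{check}.
\end{proof}

\subsection{The obstruction for the other monomials}

\begin{lemma}\label{obs}
Let $f_0=x^aw^c$ be exceptional and not admissible. Then there is no
$f_1\in{\bar S}$ such that
\begin{equation}\label{sys}
\theta_0f_1=-D^{(q)}f_0\quad\mbox{and}\quad\theta_if_1=0\quad\mbox{for}\quad
1\leq i\leq q-2.
\end{equation}
More generally there is no such $f_1$ if $f_0$ is a nonzero linear combination
of monomials of this kind.
\end{lemma}

\begin{proof}
We give $x$, $y$ and $w$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. The
operators in (\ref{sys}) are bihomogeneous, and distinct monomials $x^aw^c$ have
distinct bidegrees. So it is enough to treat a single monomial $f_0=x^aw^c$, and
we may assume that $f_1$ has bidegree $(a+c-q,\,c+1)$.

Let $j=v(a)<v(c+1)$ and $r=p^j$. The pairs of digits $(a_i,c_i)$ are equal to
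$(0,p-1)$ for $i<j$, while $a_j\geq1$ and $c_j=p-1$. Since $f_0$ is exceptional,
we can choose $a'\leq_pa$ and $c'\leq_pc$ whose pairs of digits are $(0,p-1)$
for $i<j$, are $(1,p-1)$ for $i=j$, and have sum $p-1$ for $j<i<t$. Applying
$\partial_x^{(a-a')}\partial_w^{(c-c')}$ to (\ref{sys}) replaces $f_0$ by a
nonzero multiple of $x^{a'}w^{c'}$. Thus, with $n=c+1$, we may assume that
$$a+c=q-1+r,\qquad r\mid a,\qquad pr\mid n.$$
Then $f_1$ is a linear combination of the monomials
\begin{equation}\label{mons}
x^{r-1-l}y^{n-l}w^l,\qquad 0\leq l\leq r-1.
\end{equation}
As $q-a=n-r$, we also have
$$D^{(q)}f_0=\sum_{i=0}^{r-1}\binom{a}{i}\binom{c}{r-1-i}x^iy^{n-r+i}w^{r-1-i}
=y^{n-r}w^{r-1}.$$

\vspace{5pt}

\noindent{\underline{Case}}~(1).\quad Let $r=1$. The first equation of
(\ref{sys}) is $\partial_yf_1=-y^{n-1}$. This is impossible, because $p\mid n$.

\vspace{5pt}

\noindent{\underline{Case}}~(2).\quad Let $r>1$. Put $\mu=y^{n-r+1}w^{r-1}$ and
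$g=f_1+\mu$. Since $n-r+1\equiv1\pmod r$, we have $\theta_0\mu=y^{n-r}w^{r-1}$,
and $\partial_y^{(P)}\mu=0$ for the powers $P$ of $p$ with $1<P<r$. Hence
$\theta_{P-1}g=0$ for all powers $P<r$, and Proposition~\ref{kernel} applies to
$g$.

The element $g$ is a linear combination of the monomials (\ref{mons}). For
$l>0$ the exponent $n-l$ is not divisible by $r$. Such a monomial is not
$1$-regular either, because $\res{r-1-l}{P}+\res{l}{P}=P-1$ for all $P\leq r$.
So $g$ is a scalar multiple of $x^{r-1}y^n$, and $pr\mid n$ gives
$\theta_{r-1}g=0$.

Since $1\leq r-1\leq q-2$, we also have $\theta_{r-1}f_1=0$, and therefore
$\theta_{r-1}\mu=0$. But the $j$-th digit of $n-r+1$ is $p-1$, so
$$\theta_{r-1}\mu=\binom{n-r+1}{r}\,y^{n-2r+1}D^{(r-1)}w^{r-1}=-y^{n-r}.$$
This is nonzero in ${\bar S}$, which is a contradiction.
\end{proof}

\begin{thm}\label{gr}
The $1$-regular monomials and the admissible monomials form a basis of
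$\gr\sC_1$. Hence $\sC_1$ is spanned by $\sD_1$ and the functions
$x^aw^c-\Phi_{a,c}$, where $x^aw^c$ is admissible.
\end{thm}

\begin{proof}
By Propositions~\ref{lift} and~\ref{adm} these monomials belong to $\gr\sC_1$.
Suppose that they do not span it. By Corollary~\ref{bounds} there is then a
codeword whose leading form $f_0$ is a linear combination of exceptional
monomials which are not admissible. Let $f$ be its reduced polynomial, let
$n=\deg f_0$, and let $f_1$ be the component of $f$ of degree $n-(q-1)$.

The reduced form of $R_1(f)$ is zero. We look at its component of degree
$n+1-(q-1)$. By Notations~\ref{nR}, a component of $f$ of degree $n'$
contributes only to the degrees $n'+1-m(q-1)$ with $m\geq0$. So only $f_0$ and
$f_1$ contribute, and by (\ref{R1})
$$\gamma D^{(q)}f_0+\sum_{i=0}^{q-2}\gamma^{i+1}\theta_if_1=0,$$
where the $\theta_if_1$ are computed in ${\bar S}$. This is the system
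(\ref{sys}), which contradicts Lemma~\ref{obs}.
\end{proof}

\section{Applications}

\begin{thm}\label{tA}
For every $q=p^t$,
$$\dim\sC(q)=\frac{q^3-\kappa^t}{2p+1}+\frac{p\kappa^t+2}{p+2}.$$
The rate of $\sC(q)$ is greater than $1/(2p+1)$ and tends to $1/(2p+1)$ as
$t\to\infty$.
\end{thm}

\begin{proof}
We count the monomials in Theorem~\ref{gr}. Note that
$$p^2-\kappa=\tfrac{p(p-1)}{2},\qquad p^3-\kappa=\tfrac{p(p-1)(2p+1)}{2},\qquad
\kappa-1=\tfrac{(p-1)(p+2)}{2}.$$
For $s=1$, Lemma~\ref{count} gives $n_j=\kappa^j$ and
$$N_1(q)=(p^2-\kappa)\sum_{j=1}^t\kappa^{j-1}p^{3(t-j)}
=\frac{q^3-\kappa^t}{2p+1}.$$

There are $\kappa^t$ exceptional monomials. Such a monomial satisfies
$v(a)=j<v(c+1)$ if and only if $(a_i,c_i)=(0,p-1)$ for $i<j$, $a_j\geq1$ and
$c_j=p-1$. Hence the number of admissible monomials is
$$\kappa^t-(p-1)\sum_{j=0}^{t-1}\kappa^{t-1-j}
=\kappa^t-\frac{2(\kappa^t-1)}{p+2}=\frac{p\kappa^t+2}{p+2}.$$
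The assertions on the rate follow because $p/(p+2)>1/(2p+1)$ and $\kappa<p^2$.
\end{proof}

\begin{thm}\label{tB}
Fix $p$ and $s$, and let $P$ be the least power of $p$ with $P\geq s$. Then
$$\lim_{t\to\infty}\frac{\dim\sC_s(q)}{q^3}=\frac{1}{(2p+1)P^3}
\left(P^2+p(P-s)(P-s+1)-\frac{ps(s-1)}{p^2+p+1}\right).$$
\end{thm}

\begin{proof}
Let $P=p^{j_0}$ and $\Sigma=\sum_{j\geq j_0}n_jp^{-3j}$. The series converges
because $n_j\leq p^{2j}$. By Corollary~\ref{bounds} and Lemma~\ref{count}~(1)
and~(2), the limit exists and is equal to
$$\sum_{j\geq1}(p^2n_{j-1}-n_j)p^{-3j}
=1-\left(1-\tfrac1p\right)\sum_{j\geq0}n_jp^{-3j}
=\frac1P-\left(1-\tfrac1p\right)\Sigma.$$
By Lemma~\ref{count}~(3),
$$\left(1-\frac{\kappa}{p^3}\right)\Sigma
=\frac{1}{P^3}\left(n_{j_0}+\frac{1}{p^2+p+1}\binom{s}{2}\right).$$
Now $(1-1/p)/(1-\kappa/p^3)=2p/(2p+1)$, and the theorem follows on substituting
$n_{j_0}=P^2-\binom{P-s+1}{2}$.
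\end{proof}

\begin{rmk}
The limit is the same if the degree bound $q-s$ is imposed on the vertical lines
as well, since this adds only $(s-1)q^2$ parity checks.
\end{rmk}

\begin{thm}\label{tC}
The minimum distance $d$ of $\sC(q)$ satisfies
$$\tfrac12(q^3-q)\leq d\leq\left(1-\tfrac1p\right)q^3+q^2.$$
The subcode $\sD_1$ has codimension at most $\kappa^t$, and its minimum distance
is greater than $(1-1/p)q^3$.
\end{thm}

\begin{proof}
We use the conjugate coordinates $y$, $z$ as the coordinates on the curve. Let
$$B=\F[y,z]/(z^q+z-y^{q+1}).$$
This is the coordinate ring of a smooth affine curve with one place at infinity,
at which $y$ and $z$ have poles of order $q$ and $q+1$ (see [S], Section~6.4).
The derivation $E\mapsto E'=dE/dy$ preserves $B$, and $y-y_0$ is a local
parameter at each affine point $(y_0,z_0)$.

We map $S$ to $B$ by $x\mapsto y^q$, $y\mapsto y$ and $w\mapsto z^q$. This sends
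$xy-w$ to $z$. The value of $f\in S$ at $(x_0,w_0)\in X$ is the value of its
image at the rational point $(x_0^q,w_0^q)$. In $B$ the elements $x$ and $w$ are
$p$-th powers, with poles of order $q^2$ and $q(q+1)$.

For $s=1$ the product (\ref{prod}) is therefore a $p$-th power in $B$. It has
degree $\leq q-2$ in $x,w$ and degree $\leq q-2$ in $y,z$, so its pole order is
at most $(q+1)^2(q-2)<q^3$. Since $\F$ is perfect, every word of $\sD_1$ is
given by $E^p$ for some $E\in B$ of pole order less than $q^3/p$. So a nonzero
word of $\sD_1$ has fewer than $q^3/p$ zeros. The bound on the codimension is
contained in Corollary~\ref{bounds}.

\vspace{5pt}

\noindent{\bf Claim}.\quad Every word of $\sC_1$ is given by an element $E\in B$
of pole order $\leq q^3+q$, such that $E'$ vanishes at all affine rational
points.

\vspace{5pt}

\noindent{\underline{Proof of the claim}}:\quad We have just seen this for
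$\sD_1$. By Theorem~\ref{gr} it remains to consider $f_0-\Phi$, where
$f_0=x^aw^c$ is admissible and $\Phi=\Phi_{a,c}$. In $S=\F[x,y,z]$ we write
$$f_0=x^a(xy-z)^c=A+x^qG,$$
where $A$ and $G$ have degree $\leq q-1$ in $x$ and degree $\leq q-1$ in $y,z$.
The substitution which defines $D^{(i)}$ fixes $y$ and $z$, hence
$D^{(q)}f_0=G$. In $B$ we thus have $f_0'=0$ and $\Phi'=G$. Put
$$E=f_0-\Phi-(x^q-y)G=A+yG-\Phi.$$
Since $x^q-y$ vanishes at the rational points, $E$ gives the same word as
$f_0-\Phi$, and $E'=-(x^q-y)G'$ vanishes at these points. The pole order of
$A+yG$ is at most $q^2(q-1)+q(q+1)=q^3+q$. By (\ref{Phi}), that of $\Phi$ is at
most $q(q+1)(q-2)+q(q-1)<q^3$. This proves the claim.

\vspace{5pt}

For a nonzero word, every affine rational zero of such an $E$ is at least a
double zero. So there are at most $(q^3+q)/2$ of them, and $d\geq(q^3-q)/2$.

For the upper bound choose $\eta\in\F$ with $\eta^q+\eta=1$, and let
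$\zeta=w-\eta xy=(1-\eta)w-\eta z$. On $X$ we have $\zeta^q+\zeta=0$, and
$\zeta$ takes each of the $q$ roots of this equation exactly $q^2$ times. Choose
$q/p-1$ distinct roots $\zeta_i$. Then $h=\prod_i(\zeta-\zeta_i)\in W_{q/p}$, and
$h^p$ is a word of $\sD_1$ of weight $q^3-(q/p-1)q^2$.
\end{proof}

\section{The Hermitian-lifted code for $q=4$}

Let $q=4$, so that $\kappa^t=9$ and $y=x^4$ on $X$. There are $11$ monomials
which are $1$-regular. The eight with even exponents correspond to the squares
of the basis $1$, $x$, $y$, $w$, $xy$, $yw$, $xz$, $wz$ of $W_2$. In reduced
form these squares are
$$1,\quad x^2,\quad y^2,\quad w^2,\quad x^2y^2,\quad y^2w^2,\quad
x^2w^2+y^3,\quad x^2y^2w^2+xy+w.$$
The other three are $x$, $w$ and $xw$, which are themselves codewords.

Of the nine exceptional monomials, $x^3w$, $xw^3$, $x^2w^3$ and $x^3w^3$ are not
admissible. By (\ref{Phi}) the remaining five give the codewords
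$$x^3,\quad x^2w,\quad xw^2,\quad w^3,\quad x^3w^2+xy^3+y^2w.$$
So $\sC(4)$ has dimension $16$, and exactly $13$ of the reduced monomials belong
to it.

\begin{rmk}
For $q=p$, Theorem~\ref{tA} gives $\dim\sC(p)=p^2-p+1$. Some further values are
as follows.
$$\begin{array}{c|ccccccc}
q&4&8&16&32&64&9&27\\\hline
\mbox{length}&64&512&4096&32768&262144&729&19683\\
\mbox{dimension}&16&111&844&6627&52648&121&2911
\end{array}$$
\end{rmk}

\end{document}
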